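# Toric periods of Weil representations from Tate's thesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borade, Franzel, Girsch, Yao, Yu and Zelingher determined the local and global periods of Weil representations of unitary groups along maximal tori. They deduced their theorems from epsilon dichotomy and from the non-vanishing criterion for global theta lifts. We give a short direct proof that assumes neither. The local theorem follows from Plancherel's formula and Tate's local functional equation, by one argument for all local fields of characteristic not 2. The global theorem follows from Poisson summation, which identifies the squared absolute value of the period with a Tate integral.

## 1. Introduction

### 1.1. The theorems

Let $F$ be a local field of characteristic not $2$, or a number field. Let $K$ be a quadratic étale $F$-algebra with conjugation $x\mapsto\bar x$. If $F$ is a number field, assume that $K$ is a field. Fix

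- an element $\delta\in K^\times$ with $\bar\delta=-\delta$;
- a non-trivial character $\psi$ of $F$ (globally, of $F\backslash\mathbb A_F$);
- a character $\mu$ of $K^\times$ (globally, of $K^\times\backslash\mathbb A_K^\times$) extending the quadratic character of $K/F$.

Let $E=\prod_jE_j$ be an étale $F$-algebra of degree $n$, with each $E_j$ a field. Put
$$L=K\otimes_FE=\prod_jL_j,\qquad Nz=z\bar z,\qquad T=\{z\in L^\times:Nz=1\}.$$
For $\lambda\in E^\times$, let $V_\lambda$ be $L$ with the hermitian form $\operatorname{tr}_{L/K}(\lambda x\bar y)$. An *admissible embedding* $T\to\mathrm U(V)$ with parameter $\lambda$ is the multiplication action of $T$, transported by an isometry $V_\lambda\cong V$. We may therefore take $V=V_\lambda$.

Let $W$ be the skew-hermitian line $(K,\delta x\bar y)$, so that $\mathrm U(W)=K^1\subset T$. Let $\alpha$ be a character of $T$ and $\beta$ a character of $K^1$. Locally they need not be unitary; globally they are automorphic. Let $\Theta(\beta)$ be the theta lift of $\beta$ to $\mathrm U(V)$ for $\psi$ and the splitting characters $(\mu,\mu^n)$, as recalled in §2. Put
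$$\mu_L=\mu\circ N_{L/K},\qquad \chi(z)=\alpha(z/\bar z)\,\mu_L(z)^{-1},\qquad \chi=(\chi_j)_j .$$
By class field theory, $\mu_L$ and $\chi$ restrict on $E_j^\times$ (globally, on its ideles) to the quadratic character $\eta_j$ of $L_j/E_j$. In particular $\chi(\bar z)=\chi(z)^{-1}$.

When $F$ is local, put $\varepsilon_j=1$ if $L_j=E_j\times E_j$, and otherwise
$$\varepsilon_j=\varepsilon\big(\tfrac12,\chi_j,\psi(\operatorname{tr}_{L_j/F}(\delta\,\cdot))\big).$$
When $F$ is global, this defines $\varepsilon_{j,v}$ for each place $v$ of $E_j$.

**Theorem A** ([B+, Theorem 1.2]). *Let $F$ be local. The space $\operatorname{Hom}_T(\Theta(\beta),\alpha)$ is one-dimensional if $\beta=\alpha|_{K^1}$ and $\eta_j(\lambda_j)=\varepsilon_j$ for all $j$. Otherwise it is zero.*

**Theorem B** ([B+, Theorem 1.4]). *Let $F$ be a number field. Suppose that $T$ is anisotropic, that is, every $L_j$ is a field. Write $[T]=T(F)\backslash T(\mathbb A_F)$. The period $f\mapsto\int_{[T]}f(t)\overline{\alpha(t)}\,dt$ is non-zero on $\Theta(\beta)$ if and only if*

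1. *$\beta$ is the restriction of $\alpha$;*
2. *$\eta_{j,v}(\lambda_j)=\varepsilon_{j,v}$ for all $j$ and $v$;*
3. *$\prod_jL(\frac12,\chi_j)\ne0$.*

The companion results [B+, Theorems 1.3 and 1.5], in which the embedding varies, are deduced in §5.

### 1.2. Previous proofs

The proof in [B+] is a seesaw reduction to the pair $(\mathrm U(1),\mathrm U(1))$. That case contains the difficulty, and it is quoted in four pieces:

- non-archimedean epsilon dichotomy, due to Moen, Rogawski and Harris–Kudla–Sweet [Mo, R, HKS];
- the real case, from Paul [P];
- the split case, from Mínguez, Fang–Sun–Xue and Gan [Mi, FSX, G];
- the global criterion, from Yamana [Ym].

The most direct alternatives I know are the following. Murase and Sugano [MS] obtain non-archimedean dichotomy from an explicit decomposition of spaces of primitive theta functions. For odd residue characteristic, Maktouf and Torasso [MT] list explicitly the characters of elliptic maximal tori that occur. Yang [Y] proves the global formula for $\mathrm U(1)$ through the Rallis inner product formula, which rests on the Siegel–Weil formula.

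### 1.3. What is new

The theorems are those of [B+]. The contribution is the proof, which includes the case of $\mathrm U(1)$.

**Locally**, we view functions on $T=\mathbb P^1(E)$ as functions on $E$ and take Fourier transforms. Matrix coefficients become functions supported on the norms. A character becomes a function supported on one norm class, and Tate's functional equation says that the root number decides which. No conductors, Gauss sums, lattice models or Weil indices appear. Real, dyadic and positive characteristic fields are treated together.

**Globally**, the same Fourier transform turns the squared period into a Tate integral. The only analytic continuation used is Tate's, and the only unramified computation is a geometric sum. The local normalizing constants are never evaluated. The one relation needed among them is forced by invariance under $-1\in T(F)$.

Besides Fourier analysis, we use only:

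- the construction of the Weil representation and its theta series [W1, K];
- Tate's thesis [T];
- class field theory for quadratic extensions.

No result of [B+] and no theorem about the theta correspondence is used.

Several ingredients have antecedents. Lemma 1 is a form of Howe's Cayley transform formula [H]; see also [Mu, Th]. The split case is Weil's uniqueness of homogeneous distributions [W2], which we reprove. The matching in Lemma 3 is the rank one case of that of Jacquet and Rallis [JR]. Identity (12) is a form of Hecke's weight one case of the Siegel–Weil formula, proved here directly on the torus; compare [Z, §12] for its degenerate terms. The final unfolding is also Hecke's.

## 2. The Weil representation on the torus

We write $\mathcal S$ for Schwartz–Bruhat spaces. At archimedean places, functionals are continuous and tensor products are completed. The symbol $\doteq$ means equality up to a non-zero constant that is independent of the test functions and the variables. Until §2.3, $F$ is local.

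### 2.1. Definitions

Write $\psi$ also for $\psi\circ\operatorname{tr}_{E/F}$, and give $E$ the self-dual measure. Put
$$\delta'=\lambda\delta,\qquad \iota=-\frac1{2\delta'},\qquad Q(x)=N(\delta'x),\qquad \|z\|=|N_{L/F}z|_F^{1/2}.$$
The symplectic space $V\otimes_KW$ is $L$ with the form $\operatorname{tr}_{E/F}\circ B$, where $B(x,y)=\operatorname{tr}_{L/E}(\delta'x\bar y)$. The element $\iota$ is chosen so that
$$B(a+c\iota,\ a'+c'\iota)=ac'-ca'\qquad(a,c,a',c'\in E).$$
Give $L=E\oplus E\iota$ the measure $da\,dc$. The Heisenberg representation on $\mathcal S(E)$ is
$$\rho(a+c\iota)\varphi(u)=\psi(cu+\tfrac12ac)\,\varphi(u+a).$$
It satisfies $\rho(x)\rho(y)=\psi(\frac12B(x,y))\rho(x+y)$. To a pair $\varphi,\varphi'\in\mathcal S(E)$ we always attach the function $\Phi(x)=\langle\rho(x)\varphi,\varphi'\rangle$, that is,
$$\Phi(a+c\iota)=\int_E\varphi(u+\tfrac a2)\,\overline{\varphi'(u-\tfrac a2)}\,\psi(cu)\,du.\tag{1}$$
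This is a linear change of variables followed by a partial Fourier transform. It therefore identifies $\mathcal S(E)\otimes\overline{\mathcal S(E)}$ with $\mathcal S(L)$.

We recall the definition of the Weil representation by doubling ([K], [HKS, §1]), written for left actions. Let $L^\square=L\oplus L$, with skew-hermitian form $\operatorname{tr}_{L/K}\big(\delta'(x\bar x'-y\bar y')\big)$, and let $\Delta$ be the diagonal. The Heisenberg representation of $L^\square$ is $\rho^\square(x,y)=\rho(x)\otimes\bar\rho(y)$, acting on $\mathcal S(L)$. The functional $\ell(\Phi)=\Phi(0)$ is invariant under $\rho^\square(\Delta)$, and $\Phi(x)=\ell(\rho^\square(x,0)\Phi)$. So this is the Schrödinger model attached to $\Delta$.

Kudla's splitting is the representation $\omega^\square$ of $\mathrm U(L^\square)$ satisfying $\omega^\square(g)\rho^\square(w)=\rho^\square(gw)\omega^\square(g)$ and
$$\ell\circ\omega^\square(p)=\mu\big(\det(p|_\Delta)\big)\,\big|\det(p|_\Delta)\big|_K^{1/2}\,\ell\qquad\text{whenever }p\Delta=\Delta.\tag{2}$$
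These conditions determine it, because the conjugates of the stabilizer of $\Delta$ generate the group. The Weil representation $\omega$ of $\mathrm U(V)$ on $\mathcal S(E)$ is defined by
$$\omega^\square(g,1)=\omega(g)\otimes1 .$$
It is unitary if $\mu$ is, which is automatic when $K$ is a field.

The action of $\mathrm U(W)$ is defined by the same recipe, using the subgroup $\mathrm U(W\oplus-W)$ of $\mathrm U(L^\square)$ and the character $\mu^n$. A scalar $\zeta$ has determinant $\zeta^n$ on $V$, so the restriction of $\omega^\square$ to this subgroup satisfies the defining conditions. Hence *$\mathrm U(W)=K^1$ acts through the centre of $\mathrm U(V)$*. The big theta lift $\Theta(\beta)$ is the largest quotient of $\mathcal S(E)$ on which $K^1$ acts by $\beta$.

### 2.2. The basic formula

By Hilbert's Theorem 90, $z\mapsto z/\bar z$ identifies $L^\times/E^\times$ with $T$. Define a representation of $L^\times$ by
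$$\Omega(z)=\mu_L(z)^{-1}\omega(z/\bar z).$$
Then $\Omega(z)\chi(z)^{-1}=\omega(t)\alpha(t)^{-1}$ for $t=z/\bar z$.

**Lemma 1.** *For $b\in E$ with $b+\iota$ invertible,*
$$\langle\Omega(b+\iota)\varphi,\varphi'\rangle\doteq\|b+\iota\|\int_L\Phi(x)\,\psi(bQ(x))\,dx .$$

*Proof.* By Schur's lemma, $\omega(-1)$ is a multiple of the reflection $\varphi(u)\mapsto\varphi(-u)$. So (1) and Fourier inversion give
$$\ell(\omega^\square(-1,1)\Phi)\doteq\int_L\Phi(x)\,dx\qquad\text{for all }\Phi\in\mathcal S(L).$$

Consider the map $\gamma(x,y)=(x,y)-b\delta'(x-y,\,x-y)$. It is unitary because $\overline{b\delta'}=-b\delta'$, and it fixes $\Delta$ pointwise. By (2), $\omega^\square(\gamma)$ preserves $\ell$. Hence
$$(\omega^\square(\gamma)\Phi)(x)=\ell\Big(\rho^\square\big(b\delta'(x,x)+(x,0)\big)\Phi\Big)=\psi\big(-\tfrac12B(b\delta'x,x)\big)\Phi(x)=\psi(bQ(x))\Phi(x).$$

Put $z=b+\iota$ and $t=z/\bar z$. Then $\gamma(t^{-1}x,x)=(-\iota x/z,\ \iota x/z)$. So $p=(-1,1)\,\gamma\,(t,1)^{-1}$ acts on $\Delta$ as multiplication by $\iota/z$. Evaluate $g\mapsto\ell(\omega^\square(g)\Phi)$ on both sides of $p\,(t,1)=(-1,1)\,\gamma$. By (2) and the two formulas above,
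$$\mu_L(\iota/z)\,\|\iota/z\|\,\langle\omega(t)\varphi,\varphi'\rangle\doteq\int_L\Phi(x)\psi(bQ(x))\,dx.\qquad\square$$

### 2.3. Reduction to the case where $E$ is a field

An element of the $j$-th factor of $T$ commutes with $\rho(L_i)$ for $i\neq j$. By Schur's lemma it acts only on the $j$-th factor of $\mathcal S(E)=\bigotimes_j\mathcal S(E_j)$. Thus $\omega|_T=\bigotimes_j\omega_j$. On pure tensors, both sides of Lemma 1 are products over $j$. Fix the data in all factors but one, so that their contribution is non-zero. This shows that Lemma 1 holds for each $\omega_j$.

*Local case.* Since $K^1$ acts through $T$, the space $\operatorname{Hom}_T(\Theta(\beta),\alpha)$ is zero unless $\beta=\alpha|_{K^1}$. In that case it equals $\operatorname{Hom}_T(\mathcal S(E),\alpha)$. An element of this space is a multilinear form on the $\mathcal S(E_j)$ that is equivariant in each variable. We shall see that each factor carries at most a line of equivariant functionals, so the dimensions multiply.

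*Global case.* The Weil representation on $\mathcal S(\mathbb A_E)$ is the restricted tensor product of the local ones. The functional $\theta(\varphi)=\sum_{u\in E}\varphi(u)$ is invariant under $\mathrm U(V)(F)$. The space $\Theta(\beta)$ consists of the functions
$$g\longmapsto\int_{[K^1]}\theta(\omega(g\zeta)\varphi)\,\overline{\beta(\zeta)}\,d\zeta .$$
After the substitution $t\mapsto t\zeta^{-1}$, the period of this function is
$$P(\varphi)\int_{[K^1]}\alpha(\zeta)\overline{\beta(\zeta)}\,d\zeta,\qquad\text{where}\quad P(\varphi)=\int_{[T]}\theta(\omega(t)\varphi)\,\overline{\alpha(t)}\,dt .$$
The integral over $[K^1]$ is non-zero exactly when condition 1 of Theorem B holds. The functional $P$ is the tensor product of the corresponding functionals for the $E_j$.

**In §§3–4 we may therefore assume that $E$ is a field**, and we drop the index $j$. Locally, for $a\in E^\times$ we then have $\Omega(a)=\eta(a)$, and $\|a\|=|a|$ is the normalized absolute value of $E$.

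## 3. Proof of Theorem A

Choose Haar measures $d^\times a$ on $E^\times$ and $dt$ on $T=L^\times/E^\times$, and give $L^\times$ the resulting measure $d^\times z$. Then $d^\times z\doteq\|z\|^{-2}dz$. Writing $z=c(b+\iota)$ shows that $dt\doteq\|b+\iota\|^{-2}db$.

The map $Q$ identifies $L^\times/T$ with the open subgroup $NL^\times=\ker\eta$ of $E^\times$. In the variable $r=Q(x)$ we have $dx\doteq dt\,dr$. For $r\in E^\times$ put
$$O_\Phi(r)=\int_T\Phi(tx)\,dt\quad\text{if }r=Q(x),\qquad O_\Phi(r)=0\quad\text{if }\eta(r)=-1 .$$
Lemma 1 now says that there is a constant $\kappa\ne0$ such that
$$\kappa\,\frac{\langle\Omega(b+\iota)\varphi,\varphi'\rangle}{\|b+\iota\|}=\int_EO_\Phi(r)\,\psi(br)\,dr.\tag{3}$$

For $\Psi\in\mathcal S(L)$, define a partial and a full Fourier transform by
$$\Psi^\sharp(y,c)=\int_E\Psi(a+c\iota)\psi(-ay)\,da,\qquad \Psi^*(w)=\int_L\Psi(z)\psi(B(w,z))\,dz .$$
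We have $\Psi^*(a+c\iota)=\int_E\Psi^\sharp(c,y)\psi(ay)\,dy$. So the full transform exchanges the two variables:
$$(\Psi^*)^\sharp(y,c)=\Psi^\sharp(c,y).\tag{4}$$

Put $\varepsilon'=\eta(\lambda)\varepsilon$. By §2.3, Theorem A follows from the next statement.

**Proposition 2.** *The space $\operatorname{Hom}_T(\mathcal S(E),\alpha)$ has dimension $1$ if $\varepsilon'=1$, and is zero otherwise. If $\mu$ and $\alpha$ are unitary, then*
$$\Lambda(\varphi,\varphi')=\int_T\langle\omega(t)\varphi,\varphi'\rangle\,\overline{\alpha(t)}\,dt$$
*is non-zero for some $\varphi,\varphi'$ if and only if $\varepsilon'=1$.*

*Proof when $L$ is a field.* Here $T$ is compact and $\mu,\alpha,\chi$ are unitary. The Hom space is dual to the $\alpha$-eigenspace of $\mathcal S(E)$. This eigenspace is non-zero if and only if $\Lambda\ne0$.

The function $f(b)=\chi(b+\iota)/\|b+\iota\|$ lies in $L^2(E)$. Let $\hat f\neq0$ be its Fourier transform, with kernel $\psi(-br)$.

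**Step 1: $\hat f$ vanishes almost everywhere outside $\{r:\eta(r)=\varepsilon'\}$.** Consider Tate's integral at the central point,
$$Z(\Psi)=\int_{L^\times}\Psi(z)\,\overline{\chi(z)}\,\|z\|\,d^\times z .$$
The function $\Psi^*$ is the self-dual Fourier transform of $z\mapsto\Psi(\bar z)$ for the character $e(z)=\psi(\operatorname{tr}_{L/E}(\delta'z))$. We have $\varepsilon(\frac12,\chi,e)=\chi(\lambda)\varepsilon=\varepsilon'$. Since $\chi(\bar z)=\chi(z)^{-1}$, the factors $L(\frac12,\chi)$ and $L(\frac12,\chi^{-1})$ are equal. Tate's local functional equation therefore reads
$$Z(\Psi^*)=\varepsilon'Z(\Psi).\tag{5}$$

For $c\ne0$, the function $a\mapsto\chi(a+c\iota)/\|a+c\iota\|$ equals $\eta(c)|c|^{-1}f(a/c)$. Its Fourier transform is $y\mapsto\eta(c)\hat f(cy)$. Plancherel's formula in $a$ gives
$$Z(\Psi)\doteq\iint\Psi^\sharp(y,c)\,\eta(c)\,\overline{\hat f(cy)}\,dy\,dc .$$
This converges absolutely, because by Cauchy–Schwarz the inner integral of absolute values is at most $|c|^{-1/2}\|\hat f\|_2\|\Psi^\sharp(\cdot,c)\|_2$.

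By (4), replacing $\Psi$ by $\Psi^*$ in this formula just replaces $\eta(c)$ by $\eta(y)$. Since $\Psi^\sharp$ is an arbitrary Schwartz function, (5) gives
$$\big(\eta(y)-\varepsilon'\eta(c)\big)\,\overline{\hat f(cy)}=0\qquad\text{for almost all }(y,c).$$
This proves Step 1. It also shows that $\varepsilon'=\pm1$.

**Step 2: occurrence.** The function $O_\Phi$ is bounded and integrable. By (3) and Plancherel's formula,
$$\Lambda(\varphi,\varphi')\doteq\int_E\frac{\langle\Omega(b+\iota)\varphi,\varphi'\rangle}{\|b+\iota\|}\,\overline{f(b)}\,db\doteq\int_EO_\Phi(r)\,\overline{\hat f(r)}\,dr\doteq\int_L\Phi(x)\,\overline{\hat f(Q(x))}\,dx .$$
The function $\hat f\circ Q$ lies in $L^2(L)$, and the functions $\Phi$ span a dense subspace of $L^2(L)$. So $\Lambda\ne0$ if and only if $\hat f$ is not almost everywhere zero on $\ker\eta$. By Step 1 this means $\varepsilon'=1$.

**Step 3: multiplicity one.** Let $\varphi,\varphi'$ be orthogonal $\alpha$-eigenvectors. The left side of (3) vanishes, so $O_\Phi=0$. But $\Phi$ is $T$-invariant, so $\Phi=0$. By (1), $\varphi=0$ or $\varphi'=0$. $\square$

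*Proof when $L=E\times E$.* Here $\varepsilon'=1$ and $T\cong E^\times$. The two factors of $L$ are $T$-stable Lagrangians. In the Schrödinger model attached to them, Schur's lemma gives $\omega(t)\varphi(u)=\nu(t)\varphi(tu)$ for some character $\nu$. So the Hom space consists of the tempered distributions $D$ on $E$ with
$$D(\varphi(t\,\cdot))=\xi(t)^{-1}D(\varphi),\qquad \xi=\nu\alpha^{-1}.$$

Write $|\xi|=|\cdot|^\sigma$. The Fourier transform replaces $\xi$ by $|\cdot|\xi^{-1}$, so we may assume $\sigma>0$. Then $\int\varphi(u)\xi(u)\,d^\times u$ converges and is a non-zero solution. By uniqueness of Haar measure, any solution differs from a multiple of this one by a solution supported at $0$. Such a distribution is a combination of the Dirac mass and, in the archimedean case, its derivatives. These are homogeneous with $\sigma\le0$, so the difference is zero.

Finally, $\Lambda(\varphi,\varphi)\ne0$ if $\varphi\ge0$ is a non-zero bump function supported close to $1$. $\square$

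*Example.* Take $E=\mathbb R$, $\psi(x)=e^{2\pi ix}$, $\delta'=i$ and $\chi(z)=(z/\|z\|)^m$ with $m$ odd. Then
$$f(b)=(b+\tfrac i2)^{(m-1)/2}(b-\tfrac i2)^{-(m+1)/2}.$$
This is holomorphic in the upper half plane exactly when $m<0$, so that is when $\hat f$ is supported on $r>0$. It is also exactly when $\varepsilon'=i^{m+|m|}$ equals $1$, as Step 1 asserts.

## 4. Proof of Theorem B

### 4.1. Local matching

Keep the notation of §3, with $\mu$ and $\alpha$ unitary. Define $Z(\Psi)$ by the same formula when $L$ is split.

Call the situation *unramified* if all of the following hold:

- $E$ is non-archimedean and $\psi$ has conductor $\mathcal O_E$;
- $L/E$ and $\chi$ are unramified;
- $2$ and $\iota$ are units, and $\mathcal O_L=\mathcal O_E\oplus\mathcal O_E\iota$;
- $\Omega(\mathcal O_L^\times)$ fixes $1_{\mathcal O_E}$;
- the maximal compact subgroups of $E^\times$, $T$ and $L^\times$ have volume $1$.

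In that case the *standard data* are $\varphi=\varphi'=1_{\mathcal O_E}$ and $\Psi=1_{\mathcal O_L}$.

**Lemma 3.** *For $\Psi\in\mathcal S(L)$, the following two conditions are equivalent:*
$$\int_{E^\times}\Psi^\sharp(r/c,c)\,\eta(c)\,d^\times c=O_\Phi(r)\qquad\text{for all }r\in E^\times,\tag{6}$$
$$\|z\|\int_{E^\times}\Psi(cz)\,\eta(c)\,|c|\,d^\times c=\kappa\,\langle\Omega(z)\varphi,\varphi'\rangle\qquad\text{for all }z\in L^\times.\tag{7}$$
*When they hold, say that $\Psi$ matches $(\varphi,\varphi')$. Moreover:*

*(a) Every pair has a matching $\Psi$. In the unramified situation the standard data match.*

*(b) If $\Psi$ matches $(\varphi,\varphi')$, then so does $\Psi^*$. For $w\in L^\times$, the function $\Psi_w=\|w\|\,\Psi(w\,\cdot)$ matches $(\Omega(w)\varphi,\varphi')$.*

*(c) If $\Psi$ matches $(\varphi,\varphi')$, then $Z(\Psi)=\kappa\,\Lambda(\varphi,\varphi')$, and both integrals converge absolutely.*

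*Proof.* Let $O'(r)$ denote the left side of (6). By Fourier inversion and the substitution $r=cy$,
$$\int_{E^\times}\Psi(c(b+\iota))\eta(c)|c|\,d^\times c=\iint\Psi^\sharp(y,c)\psi(bcy)\eta(c)|c|\,dy\,d^\times c=\int_EO'(r)\psi(br)\,dr .$$
All three integrals converge absolutely. Comparison with (3) shows that (6) is equivalent to (7) for the elements $z=b+\iota$. Both sides of (7) are continuous and transform by $\eta$ under $E^\times$. The invertible elements $c(b+\iota)$ are dense in $L^\times$, so the equivalence follows.

(a) If $L$ is a field, then $L^\times/E^\times$ is compact. Choose $h\in C_c^\infty(L^\times)$ with $\int_{E^\times}h(cz)\,d^\times c=1$ for all $z$. Then
$$\Psi(z)=\kappa\,h(z)\,\|z\|^{-1}\langle\Omega(z)\varphi,\varphi'\rangle$$
satisfies (7).

If $L=E\times E$, then $\eta=1$, and $Q(x)=yc$ in the coordinates $\delta'x=(y,c)$. Taking $\Psi^\sharp(y,c)$ to be a suitable constant multiple of $\Phi(x)$ gives (6).

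For the standard data, $\Phi=1_{\mathcal O_L}$ and $\Psi^\sharp=1_{\mathcal O_E\times\mathcal O_E}$. Let $m=\operatorname{ord}r$ and let $\varpi$ be a uniformizer. Both sides of (6) vanish if $m<0$. If $m\ge0$, the left side is $\sum_{i=0}^m\eta(\varpi)^i$. In the split case this is $m+1$. In the inert case it is $1$ for even $m$ and $0$ for odd $m$. These are the values of $O_\Phi(r)$.

(b) By (4) and the substitution $c\mapsto r/c$, replacing $\Psi$ by $\Psi^*$ multiplies $O'(r)$ by $\eta(r)$. This does not change $O_\Phi$, which is supported on $\ker\eta$. The second claim is immediate from (7).

(c) Multiply (7) by $\overline{\chi(z)}$ and integrate over $L^\times/E^\times$. Fubini's theorem applies because $\int|\Psi(z)|\,\|z\|\,d^\times z<\infty$. $\square$

### 4.2. The period formula

Now let $E$ be a number field and $L$ a quadratic field extension of it. Write $\mathbb A=\mathbb A_E$, and let $v$ run over the places of $E$. Choose the local measures so that almost all places are unramified in the sense of §4.1, and use the product measures.

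We use Tate's global theory in the following form. Let $k$ be a number field. Let $\xi$ be a unitary idele class character of $k$ that is non-trivial on the ideles of norm one. Write $\int^*$ for the integral over $k^\times\backslash\mathbb A_k^\times$ taken first over the compact sets $|a|=\tau$ and then over $\tau$. For $h=\bigotimes h_v\in\mathcal S(\mathbb A_k)$ and $\operatorname{Re}s>0$,
$$\int^*\sum_{x\in k}h(ax)\,\xi(a)|a|^s\,d^\times a=L^S(s,\xi)\prod_{v\in S}\int_{k_v^\times}h_v(a)\,\xi_v(a)|a|^s\,d^\times a.\tag{8}$$
Here $S$ is any finite set of places outside which everything is unramified. The term $x=0$ contributes nothing to the inner integral. The inner integral decays rapidly as $\tau\to\infty$ and, by Poisson summation, as $\tau\to0$. The decay is uniform for $h$ in a bounded set.

We apply this to $(E,\eta)$ and to $(L,\bar\chi)$. The hypothesis on $\xi$ holds because $\eta$ has order $2$ and $\bar\chi$ restricts to $\eta$.

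**Proposition 4.** *Let $\varphi,\varphi'\in\mathcal S(\mathbb A)$ be pure tensors. Let $S$ be a finite set of places outside which the situation is unramified and $\varphi_v=\varphi'_v=1_{\mathcal O_v}$. Then*
$$P(\varphi)\overline{P(\varphi')}=\frac{\operatorname{vol}[T]}2\cdot\frac{L^S(\frac12,\chi)}{L^S(1,\eta)}\prod_{v\in S}\Lambda_v(\varphi_v,\varphi_v').\tag{9}$$

*Proof.* By Lemma 3(a), choose $\Psi=\bigotimes\Psi_v\in\mathcal S(\mathbb A_L)$ that matches $(\varphi,\varphi')$ at every place and is standard outside $S$. We compare
$$I(\varphi,\varphi')=\int_{[T]}\theta(\omega(t)\varphi)\,\overline{\theta(\omega(t)\varphi')}\,dt\qquad\text{and}\qquad J(\Psi)=\int^*_{E^\times\backslash\mathbb A^\times}\sum_{x\in L}\Psi(ax)\,\eta(a)|a|\,d^\times a .$$

**Step 1: expansion of $I$.** Poisson summation in the variable $c$ of (1) gives $\theta(\varphi)\overline{\theta(\varphi')}=\sum_{x\in L}\Phi(x)$. Hence
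$$I(\varphi,\varphi')=\int_{[T]}\sum_{x\in L}\Phi(t^{-1}x)\,dt .$$
The fibres of $Q$ on $L^\times$ are the orbits of $T(F)$. Separating $x=0$ and unfolding the other terms, we get
$$I(\varphi,\varphi')=\operatorname{vol}[T]\,\langle\varphi,\varphi'\rangle+\sum_{r\in E^\times}\prod_vO_{\Phi_v}(r).\tag{10}$$
We may sum over all $r\in E^\times$ by Hasse's norm theorem: if $r$ is not a global norm, one of the local factors vanishes.

**Step 2: expansion of $J$.** Poisson summation in the first coordinate of $L=E\oplus E\iota$ gives
$$|a|\sum_{x\in L}\Psi(ax)=\sum_{y,c\in E}\Psi^\sharp(y/a,\ ca).$$
The term $y=c=0$ is constant in $a$ and contributes nothing to $J$, so we may count it twice. We split the sum into three parts.

- *The terms with $yc\ne0$.* Since $\Psi^\sharp$ is a Schwartz function, the sum of their absolute values decays rapidly as $|a|\to\infty$ and as $|a|\to0$. Group them by $r=yc$ and unfold. By (6), they contribute $\sum_{r\in E^\times}\prod_vO_{\Phi_v}(r)$.

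- *The terms with $c=0$.* Their sum is $|a|\sum_{x\in E}\Psi(ax)$. By (8) at $s=1$ and (7) at $z=1$, they contribute $\kappa_S\langle\varphi,\varphi'\rangle$, where
$$\kappa_S=L^S(1,\eta)\prod_{v\in S}\kappa_v .$$

- *The terms with $y=0$.* By (4), the substitution $a\mapsto a^{-1}$ turns them into the terms with $c=0$ for $\Psi^*$. By Lemma 3(b), they also contribute $\kappa_S\langle\varphi,\varphi'\rangle$.

Thus $J(\Psi)$ converges, uniformly for $\Psi$ in a bounded set. Subtracting from (10) gives
$$I(\varphi,\varphi')-J(\Psi)=\big(\operatorname{vol}[T]-2\kappa_S\big)\,\langle\varphi,\varphi'\rangle.\tag{11}$$

**Step 3: the constant in (11) is zero.** Replace $(\varphi,\Psi)$ by $(\Omega(\iota)\varphi,\Psi_\iota)$. These data still match by Lemma 3(b), and they are still standard outside $S$. The left side of (11) does not change, because $\iota\in L^\times$ is rational.

On the other hand, $\Omega(\iota)=\omega(-1)$ is a multiple of the reflection. Take $\varphi=\varphi'\ne0$ such that, at one place of $S$, the support of $\varphi_v$ is disjoint from its negative. Then $\langle\Omega(\iota)\varphi,\varphi\rangle=0$, whereas $\langle\varphi,\varphi\rangle\neq0$. Hence $2\kappa_S=\operatorname{vol}[T]$, and in particular $L^S(1,\eta)\neq0$. So for all matching data,
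$$I(\varphi,\varphi')=J(\Psi).\tag{12}$$

**Step 4: integration against $\bar\chi$.** For $z\in\mathbb A_L^\times$, Lemma 3(b) and (12) give
$$I(\Omega(z)\varphi,\varphi')\,\overline{\chi(z)}=J(\Psi_z)\,\overline{\chi(z)} .$$
Integrate this over $L^\times\mathbb A^\times\backslash\mathbb A_L^\times=[T]$. The left side gives
$$\int_{[T]}\int_{[T]}\theta(\omega(tt')\varphi)\,\overline{\theta(\omega(t)\varphi')}\;\overline{\alpha(t')}\,dt\,dt'=P(\varphi)\overline{P(\varphi')} .$$
On the right side, choose the representatives $z$ in a compact set of ideles of norm one. By the uniform convergence in Step 2, the integrals over $a$ and $z$ combine into
$$\int^*_{L^\times\backslash\mathbb A_L^\times}\sum_{x\in L}\Psi(zx)\,\overline{\chi(z)}\,\|z\|\,d^\times z=L^S(\tfrac12,\bar\chi)\prod_{v\in S}\kappa_v\Lambda_v(\varphi_v,\varphi'_v).$$
The equality is (8) at $s=\frac12$, together with Lemma 3(c).

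Finally, $L^S(s,\bar\chi)=L^S(s,\chi)$ because $\overline{\chi(z)}=\chi(\bar z)$. By Step 3, $\prod_{v\in S}\kappa_v=\operatorname{vol}[T]/(2L^S(1,\eta))$. This proves (9). $\square$

### 4.3. End of the proof

By §2.3 we must show that $P\ne0$ if and only if $L(\frac12,\chi)\ne0$ and $\varepsilon'_v=1$ for every $v$. The local $L$-factors of the unitary character $\chi$ are finite and non-zero at $\frac12$. So $L(\frac12,\chi)$ and $L^S(\frac12,\chi)$ vanish together.

Suppose that $P\neq0$. Choose a pure tensor $\varphi=\varphi'$ with $P(\varphi)\ne0$, and take $S$ to contain any given place $v$. By (9), $L(\frac12,\chi)\ne0$ and $\Lambda_v\ne0$. By Proposition 2, $\varepsilon'_v=1$.

Conversely, suppose that both conditions hold. Take a finite set $S$ outside which the situation is unramified. For $v\in S$, Proposition 2 provides $\varphi_v,\varphi'_v$ with $\Lambda_v(\varphi_v,\varphi'_v)\ne0$. Use the standard data elsewhere. The right side of (9) is then non-zero, so $P\ne0$. This proves Theorem B. $\square$

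## 5. Varying the embedding

Let $E$ again be any étale algebra of degree $n$. Consider pairs $(V,i)$, where $V$ is an $n$-dimensional hermitian space and $i\colon T\to\mathrm U(V)$ is admissible.

*Isomorphism classes of such pairs correspond bijectively to classes $\lambda\in E^\times/NL^\times$.* To see this, let $R$ be the $K$-span of $T$. It is a finite-dimensional subalgebra of $L$, so it contains the inverse of each of its elements that is invertible in $L$. If $b\in E$ and $b-\delta$ is invertible, then $R$ contains
$$\frac{b+\delta}{b-\delta}-1=\frac{2\delta}{b-\delta},$$
and hence contains $b$. Such $b$ are Zariski dense in $E$, so $R=L$. A $T$-equivariant isometry $V_\lambda\to V_{\lambda'}$ is therefore multiplication by some $y\in L^\times$. Multiplication by $y$ is an isometry exactly when $\lambda=\lambda'Ny$. This proves the claim.

**Corollary** ([B+, Theorems 1.3 and 1.5]).

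1. *Let $F$ be local. The sum of $\dim\operatorname{Hom}_T(\Theta(\beta),\alpha)$ over all classes of pairs $(V,i)$ is $1$ if $\beta=\alpha|_{K^1}$, and $0$ otherwise.*
2. *Let $F$ be a number field and $T$ anisotropic. Some pair $(V,i)$ has a non-zero period if and only if conditions 1 and 3 of Theorem B hold. This pair is then unique up to isomorphism.*

*Proof.* Locally, the signs $\eta_j(\lambda_j)$ at the non-split factors determine the class of $\lambda$, and they can be prescribed freely. So the first statement follows from Theorem A.

Globally, class field theory identifies $E_j^\times/NL_j^\times$ with the families of local signs that are trivial at the split places, trivial almost everywhere, and have product $1$. If $L(\frac12,\chi_j)\ne0$, the functional equation $L(s,\chi_j)=\varepsilon(s,\chi_j)L(1-s,\chi_j)$ of the complete $L$-function gives $\prod_v\varepsilon_{j,v}=1$. So under condition 3, exactly one class $\lambda$ satisfies condition 2. The second statement now follows from Theorem B. $\square$
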